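\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathbb{A}}
\def\G{\mathbb{G}_m}
\def\k{\Bbbk}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}

\begin{document}

\title[Algebraic rational cells and non-filtrable decompositions]{Algebraic rational cells, Alexander varieties and non-filtrable decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of R.~Gonzales, the rational equivariant Chow group of a variety with torus action is free if the fixed points are isolated, the Bia{\l}ynicki-Birula decomposition is filtrable, and its cells are algebraic rational cells. We show that none of these three hypotheses is needed where the variety is an Alexander scheme in the sense of Vistoli. In particular, a normal projective Alexander variety with isolated fixed points is $\Q$-filtrable. Two complete toric threefolds show that filtrability cannot be dropped outright. The first is smooth, and its cell closures do not span its Chow group. The second has eight nodes, all its cells are affine spaces, and its equivariant Chow group is not free.
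\end{abstract}

\maketitle

\section{Introduction and motivation}

Let a torus $T$ act on a variety $X$ over an algebraically closed field $\k$. A generic one-parameter subgroup $\lambda$ sorts the points $x\in X$ into \emph{cells} $X_i$, according to the component $F_i$ of $X^T$ that contains $\lim_{s\to0}\lambda(s)x$. If $X$ is smooth and projective, the cells are bundles of affine spaces, and they can be attached one at a time \cite{bb73,bb76}. These two facts determine the Chow groups of $X$ from those of $X^T$ \cite{bri,bro}. Both can fail. On a singular variety the cells can be arbitrary cones. On a smooth complete variety there can be a \emph{circuit} of cells, each meeting the closure of the previous one \cite{ju}. The decomposition is then not filtrable; see \cite{gl} for a recent study.

For singular varieties, R.~Gonzales \cite{go} replaced affine spaces by \emph{algebraic rational cells}, the cones that have the rational Chow groups of an affine space. His main result \cite[Theorem 4.4]{go} has three hypotheses: $X^T$ is finite, the decomposition is filtrable, and every cell is an algebraic rational cell. It concludes that $A^T_*(X)$ is a free module, with the cell closures as a basis. The third hypothesis is verified in \cite{go} for a class of group embeddings, and for spherical varieties whose cells are known to be rationally smooth. In topology one has more. The Betti numbers of a smooth complete variety can be read off from its cells, filtrable or not (\cite{bb74}, \cite[\S3]{we}), and there are decomposition theorems for the homology and intersection homology of singular varieties \cite{cg,kir,bra}.

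\smallskip

The aim of this paper is to find out how much of the three hypotheses is needed for Chow groups. We use Vistoli's \emph{Alexander schemes} \cite{vi}, the schemes on which cycles with rational coefficients can be intersected as on a smooth variety. Our main result is Theorem \ref{main}. It assumes that, for each $i$,
\begin{enumerate}[(a)]
\item $X$ is an Alexander scheme near $F_i$, or
\item $X_i$ is an algebraic rational cell over $F_i$ and lies on no circuit.
\end{enumerate}
It asserts that every cell is then an algebraic rational cell over its fixed component, and that $A^T_*(X)$ is free. If the fixed components on circuits are points, it also gives
$$A_k(X)\simeq\bigoplus_iA_{k-d_i}(F_i),\qquad d_i=\dim X_i-\dim F_i.$$
If $X^T$ is finite, the closures of the $k$-dimensional cells form a basis of $A_k(X)$ whenever none of these cells lies on a circuit. The theorem of Gonzales is the case where $X^T$ is finite and (b) always holds. No assumption is made on the characteristic, and $X$ need not be quasi-projective.

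One would like to delete the word ``filtrable'' from that theorem altogether. We disprove both halves of the resulting statement. The cell closures need not be a basis even on a smooth complete toric threefold (Theorem \ref{smooth.ex}). Freeness can fail once ordinary double points are allowed on a circuit (Theorem \ref{nodal.ex}).

\smallskip

The paper is arranged as follows. Section 2 collects what we need on cells, equivariant Chow groups and Alexander schemes. Section 3 shows that the cells of an Alexander variety are algebraic rational cells. Section 4 treats circuits and proves the main theorem. The two threefolds are built in Section 5. In Section 6 we show that, for complex spherical varieties, rational smoothness can replace the Alexander condition. For arbitrary varieties that replacement would include a case of the generalized Bloch conjecture, and we do not prove it.

\section{Preliminaries}

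\subsection*{Conventions and notation}
We keep the conventions of \cite{go}. Schemes are separated and of finite type over $\k$, and varieties are reduced but possibly reducible. Torus actions are locally linear, that is, invariant affine open sets cover the scheme. Fixed loci and fibre products carry their reduced structure. Chow groups and bivariant Chow groups \cite[Chapter 17]{fu} have rational coefficients. We put $S=A_T^*(pt)$; for $T=\G$ this is $\Q[t]$, and $t$ lowers dimension by one. A one-parameter subgroup $\lambda$ is \emph{generic} if $X^{\lambda(\G)}=X^T$. Cells always refer to a fixed generic $\lambda$.

\subsection{Cells and circuits}
Let $F$ be a connected component of $X^T$. A \emph{chart} is an invariant affine open set $U$ with $\emptyset\neq U^T\subset F$. The points $x$ such that $\lim_{s\to0}\lambda(s)x$ exists in $U$ form a closed subvariety $U_+\subset U$, and the limit is a morphism $U_+\to U^T$. These morphisms glue to an affine morphism
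$$p_+:X_+(F)\to F,$$
whose fibres are cones with an attractive fixed point. We call $X_+(F)$ the \emph{cell} of $F$. The natural map $X_+(F)\to X$ is a monomorphism. It is a locally closed immersion if $F$ is a point. The same is true if $X_+(F)$ is irreducible, because then $U_+=U\cap\overline{X_+(F)}$ for every chart.

Using $\lambda^{-1}$ we get $p_-:X_-(F)\to F$. Since $U_+\cap U_-=U^T$, the variety $F$ is open and closed in $X_+(F)\times_XX_-(F)$.

\begin{thm}[\cite{bb73,bb76}]\label{bb}
Let $X$ be an invariant open subset of a smooth projective $\G$-variety. Its fixed components $F_j$ are smooth. Its cells $X_j$ are locally closed, and are equivariantly locally trivial bundles of affine spaces over the $F_j$. For a suitable numbering, there are closed invariant sets $\Sigma_1\subset\Sigma_2\subset\cdots$ such that $\Sigma_j$ contains $X_1,\dots,X_j$ and meets no other cell.\hfill$\square$
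\end{thm}

\begin{dfn}
Suppose that the cells $X_1,\dots,X_m$ cover $X$, as they do when $X$ is complete. Draw an arrow $i\to j$ if $i\neq j$ and $\overline{X_i}$ meets $X_j$. A \emph{circuit} is an oriented cycle of this graph. A \emph{block} is the union of the cells in a strongly connected component.
\end{dfn}

Blocks are connected. They can be numbered $Y_1,Y_2,\dots$ so that each $Y_1\cup\dots\cup Y_j$ is closed. The decomposition is filtrable if and only if there are no circuits.

\subsection{Equivariant Chow groups}
We refer to \cite{eg,bri}, and to \cite[Theorems 2.3 and 2.4]{go} for the next two facts. First, $A_*(Y)=A^T_*(Y)\otimes_S\Q$. Second, for a closed subgroup $H\subset T$, the map $A^T_*(Y^H)\to A^T_*(Y)$ becomes bijective after inverting the characters that are non-trivial on $H$ (the localization theorem). Hence, if $A^T_*(Y)$ is free, it is isomorphic to $A_*(Y)\otimes S$, and $\dim A_*(Y)=\dim A_*(Y^T)$.

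\begin{dfn}
The cell $X_+(F)$ is an \emph{algebraic rational cell over $F$} if it is irreducible and
$$A^T_*(X_+(F))\simeq A_{*-d}(F)\otimes S,\qquad d=\dim X_+(F)-\dim F,$$
as graded $S$-modules.
\end{dfn}

When $F$ is a point this is the notion of \cite{go}, by \cite[Lemma 3.2 and Proposition 3.4]{go}. The following lemma is the inductive step of \cite[Section 4]{go}, in the form we need.

\begin{lem}\label{glue}
Let $\emptyset=\Sigma_0\subset\dots\subset\Sigma_r=Y$ be closed invariant subvarieties of a $T$-variety, and put $Y_j=\Sigma_j\setminus\Sigma_{j-1}$. Suppose that each $Y_j^T$ is a union of connected components of $Y^T$, and that each $A^T_*(Y_j)$ is free. Then the sequences
$$0\to A^T_*(\Sigma_{j-1})\to A^T_*(\Sigma_j)\to A^T_*(Y_j)\to0$$
are split exact, and so are their non-equivariant versions. In particular, $A^T_*(Y)\simeq\bigoplus_jA^T_*(Y_j)$.
\end{lem}

\begin{proof}
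By induction $A^T_*(\Sigma_{j-1})$ is free. The first map becomes injective after localization, so it is injective. The rest of the sequence is always exact, and its last term is free.
\end{proof}

\begin{lem}\label{reduce}
Let $\G$ act on a $T$-variety $Y$ through a generic $\lambda$. If $t$ acts injectively on $A^{\G}_*(Y)$, then $A^T_*(Y)$ is free.
\end{lem}

\begin{proof}
Lift a homogeneous basis of $A_*(Y)$ to homogeneous elements $e_a$ of $A^T_*(Y)$. They generate, by the graded Nakayama lemma. Their images in $A^{\G}_*(Y)$ are independent over $\Q[t]$: divide a relation by the largest possible power of $t$, and reduce modulo $t$.

Let $\mathfrak p$ be the kernel of $\lambda^*:S\to\Q[t]$. By the localization theorem for $H=\lambda(\G)$, the map $A^T_*(Y)_{\mathfrak p}\to A^{\G}_*(Y)\otimes\Q(t)$ identifies with
$$1\otimes\lambda^*:A_*(Y^T)\otimes S_{\mathfrak p}\to A_*(Y^T)\otimes\Q(t).$$
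So the coordinate matrix of any finite set of the $e_a$ has a maximal minor with non-zero image under $\lambda^*$. Thus the $e_a$ are independent over $S$.
\end{proof}

\subsection{Alexander varieties}
An \emph{Alexander variety} is an irreducible variety $X$ which is an Alexander scheme \cite{vi}. This means that, for every morphism $Y\to X$, the evaluation map
$$A^*(Y\to X)\to A_*(Y),\qquad c\mapsto c\cap[X],$$
is bijective, and that any two bivariant classes over $X$ commute. Examples are smooth varieties, their quotients by finite groups, normal surfaces whose exceptional curves are all rational, and varieties with quotient singularities in characteristic zero \cite{vi,vi2}.

\begin{thm}[Vistoli {\cite[\S2]{vi}}, Kimura \cite{ki99}]\label{alex}
A scheme that is smooth over an Alexander scheme is Alexander. A scheme that is covered by open Alexander subschemes is Alexander.\hfill$\square$
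\end{thm}

The \emph{Alexander locus} of a variety is the union of its open Alexander subvarieties. Its connected components are Alexander varieties, and they are stable under any torus action.

Let $X$ be an Alexander variety of dimension $n$, and let $Y$ and $Z$ be schemes over $X$. For $\alpha\in A_*(Y)$, let $c_\alpha$ be the bivariant class with $c_\alpha\cap[X]=\alpha$. Setting $\alpha\cdot\beta=c_\alpha\cap\beta$ defines a product
\begin{equation}\label{product}
A_k(Y)\otimes A_l(Z)\to A_{k+l-n}(Y\times_XZ).
\end{equation}
It is commutative, with unit $[X]$. By the uniqueness of $c_\alpha$, it is associative, and in each variable it commutes with proper push-forward and with all bivariant operations. The latter include flat pull-backs, Gysin maps and operational classes.

Suppose that $\G$ acts on $X$. The mixed space $X_N=(X\times(\A^{N+1}\setminus0))/\G$ is covered by copies of $X\times\A^N$, so it is Alexander by Theorem \ref{alex}. Let $i:X_N\to X_{N+1}$ be the inclusion. The restriction of a class $c_\alpha$ to $X_N$ sends $[X_N]$ to $i^!\alpha$, so the products for different $N$ are compatible. Thus, for $\G$-schemes over $X$, the product \eqref{product} has a $\Q[t]$-bilinear equivariant version with the same properties.

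\section{Cells of Alexander varieties}

We first compare the cells of $X$ with those of a smooth cover. The next lemma takes the place of equivariant resolution. The blow-ups in its proof are the usual ones for monomial ideals, cf.\ \cite{gow}.

\begin{lem}\label{cover}
Let $X$ be an irreducible $\G$-variety. There is a proper surjective equivariant morphism $\pi:X'\to X$, where $X'$ is an invariant open subset of a smooth irreducible projective $\G$-variety.
\end{lem}

\begin{proof}
By normalization and Sumihiro's equivariant Chow lemma and embedding theorem \cite[Theorems 1 and 2]{su}, we may assume that $X$ is locally closed in a projective space with diagonal action. We may then replace $X$ by its closure, and assume that no coordinate $z_i$ vanishes identically on $X$. By \cite[Theorem 4.1]{dj} there is an alteration $g:B\to X$, with $B$ smooth and projective, such that the preimage of $\{\prod z_i=0\}$ is a strict normal crossings divisor.

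Let $\G$ act on the first factor of $\P^1\times B$. The rational map $(s,b)\mapsto s\cdot g(b)$ to $X$ is equivariant and dominant. The ratios of its coordinates have divisors supported on an invariant strict normal crossings divisor $\sum E_a$, where the $E_a$ are smooth but need not be connected.

Let $f$ be one such ratio, and write $\operatorname{div}f=\sum m_aE_a$. Call a pair $(a,b)$ \emph{bad} if $E_a$ meets $E_b$ and $m_a>0>m_b$. Choose a bad pair with $m_a-m_b$ maximal, and blow up $E_a\cap E_b$. This separates $E_a$ from $E_b$. The new divisor has coefficient $m_a+m_b$, strictly between $m_b$ and $m_a$, and it meets only divisors that met both $E_a$ and $E_b$. So every new bad pair has a smaller difference.

After finitely many steps no bad pair is left, and at each point $f$ or $1/f$ is regular. This property survives further blow-ups. Once all the ratios have been treated, the map to $X$ is a morphism.
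\end{proof}

Fix such a $\pi$. For a scheme $Z$ over $X$ put $Z'=Z\times_XX'$, and write $\pi$ also for the projection $Z'\to Z$. Let $F'_j$ be the fixed components of $X'$, and $X'_j$ their cells.

\begin{lem}\label{paving}
Let $Y$ be a cell of $X$, or a locally closed union of cells. Then $Y'$ is filtered by closed invariant subvarieties whose differences are the cells $X'_j$ with $\pi(F'_j)\subset Y$. The module $A^{\G}_*(Y')$ is free.
\end{lem}

\begin{proof}
Since $\pi$ is proper, a point of $X'$ has a limit if and only if its image has one. So the image of the monomorphism $Y'\to X'$ is the union of the stated cells. The inclusion of each of them lifts to $Y'$, so each is isomorphic to its preimage. Now pull back the filtration of Theorem \ref{bb}. Up to a shift we have $A^{\G}_*(X'_j)\simeq A_*(F'_j)[t]$, and Lemma \ref{glue} applies.
\end{proof}

The splitting used next is the one behind Kimura's characterization of Alexander schemes \cite{ki94}. It plays the part that the decomposition theorem plays in \cite{kir}.

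\begin{prop}\label{free}
Let $X$ be an Alexander $T$-variety. Let $Y$ be a cell of $X$, or a locally closed union of cells. Then $A^T_*(Y)$ is free.
\end{prop}

\begin{proof}
Let $\G$ act through $\lambda$. A proper surjection induces a surjection of rational Chow groups, so there is $\xi\in A^{\G}_*(X')$ with $\pi_*\xi=[X]$. For $\alpha\in A^{\G}_*(Y)$ we get
$$\pi_*(\xi\cdot\alpha)=[X]\cdot\alpha=\alpha.$$
So $\alpha\mapsto\xi\cdot\alpha$ embeds $A^{\G}_*(Y)$ in the free module $A^{\G}_*(Y')$. Now apply Lemma \ref{reduce}.
\end{proof}

For an isolated fixed point, this already shows that the cell is an algebraic rational cell. In general, we obtain the required isomorphism by intersecting with the opposite cell.

\begin{thm}\label{cells}
Let $X$ be an Alexander $T$-variety, and let $F$ be a connected component of $X^T$. Then $F$ is irreducible, $X_+(F)$ and $X_-(F)$ are algebraic rational cells over $F$, and
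$$\dim X_+(F)+\dim X_-(F)=\dim X+\dim F.$$
\end{thm}

\begin{proof}
Write $X_\pm=X_\pm(F)$, $n=\dim X$ and $f=\dim F$. By Proposition \ref{free} we have $A^T_*(X_\pm)\simeq A_*(X_\pm)\otimes S$, so we may assume $T=\G$. Removing the other fixed components, we may also assume $X^T=F$. Put
$$L=A^T_*(F)=A_*(F)[t],\qquad R=L[t^{-1}],\qquad L_\pm=A^T_*(X_\pm).$$
By Proposition \ref{free} and localization, $L\subset L_\pm\subset R$.

Since $F\times_XF=F$, the product \eqref{product} makes $R$ a commutative ring. It has a unit, because $R\simeq A^T_*(X)[t^{-1}]$. Multiplying a class on $X_+$ by a class on $X_-$, and restricting to the open subset $F$ of $X_+\times_XX_-$, gives a pairing $L_+\times L_-\to L$ that extends the product of $L$. Hence, inside $R$,
\begin{equation}\label{pairing}
L_+\cdot L_-\subset L.
\end{equation}

\emph{Step 1: the invertible elements of $R$.} Let $\beta\in R$ be homogeneous of degree $k$. Let $Z$ be a scheme over $F$ with trivial action, so that $F\times_XZ=Z$. For $\gamma\in A_*(Z)$ write
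\begin{equation}\label{operators}
\beta\cdot\gamma=\sum_j\bigl(c_j(\beta)\cap\gamma\bigr)\,t^j\quad\text{in }A_*(Z)[t,t^{-1}].
\end{equation}
By the properties of the product, this defines operational classes $c_j(\beta)\in A^{n-k-j}(F)$.

Operational classes of negative degree vanish. Also $A^0(F)=\Q$. Indeed, a class of degree zero multiplies the fundamental class of each irreducible variety over $F$ by a scalar. Passing to a smooth alteration shows that it multiplies each point of that variety by the same scalar, and $F$ is connected.

Put $\epsilon(\beta)=c_{n-k}(\beta)\in\Q$. Multiplication by $\beta$ on $R$ is the sum of $\epsilon(\beta)t^{n-k}$ and an operator that lowers the dimension of cycles on $F$. That operator is nilpotent, so $\beta$ is invertible if and only if $\epsilon(\beta)\neq0$.

Let $W\subsetneq F$ be an irreducible subvariety. Taking for $Z$ a point of $F\setminus W$ shows that $\epsilon(t^j[W])=0$ for all $j$. But $\epsilon(1)=1$. It follows that $F$ is irreducible, and that \emph{a homogeneous element of $R$ is invertible if and only if its coefficient of $[F]$ is non-zero.}

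\smallskip

\emph{Step 2: two opposite cycles.} Let $d_\pm$ be the dimension of a general fibre of $p_\pm$. Choose an irreducible component $Z_\pm$ of $X_\pm$ that dominates $F$ and has dimension $f+d_\pm$. Being closed and invariant, it contains $F$.

Take a general point $z\in F$ and a chart $U$ containing it. Lift a homogeneous system of parameters of the cone $p_\pm^{-1}(z)$ to eigenfunctions $g^\pm_1,\dots,g^\pm_{d_\pm}$ on $U$. Their weights are non-zero. Choose also invariant functions $h_1,\dots,h_f$ on $U$ whose zero set in $F$ has $z$ as an isolated point.

Let $V$ be an irreducible component, through $z$, of the zero set of all these functions. The fibre of $V\to V/\!/T$ through $z$ consists of the points whose orbit closure contains $z$. It therefore lies in $p_+^{-1}(z)\cup p_-^{-1}(z)$, and so equals $\{z\}$. Hence $V\to V/\!/T$ is generically finite, $T$ acts trivially on $V$, and $V=\{z\}$. By Krull's theorem,
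\begin{equation}\label{ineq}
n\le f+d_++d_-.
\end{equation}

The fibres of $\{g_1^+=\dots=g^+_{d_+}=0\}\cap U_+\to U^T$ are cones, and the one over $z$ is a point. By semicontinuity of fibre dimension, they are points over a neighbourhood $F_0$ of $z$. So the $d_+$ functions $g_i^+$ cut out $F_0$ in $Z_+\cap p_+^{-1}(F_0)$, where it has codimension $d_+$. On this open subset of $Z_+$ we obtain $w\,t^{d_+}[Z_+]=\mu[F_0]$, where $w\neq0$ is the product of the weights and $\mu>0$. By Step 1, $[Z_+]$ is invertible in $R$. The same holds for $[Z_-]$.

By \eqref{pairing} and \eqref{ineq}, the product $[Z_+]\cdot[Z_-]$ is a non-zero element of $L$ of degree $2f+d_++d_--n\geq f$. But $L$ vanishes in degrees above $f$, and equals $\Q[F]$ in degree $f$. Therefore
$$n=f+d_++d_-\qquad\text{and}\qquad[Z_+]\cdot[Z_-]=m[F],\quad m\neq0.$$

\emph{Step 3: the isomorphism.} Multiplication by $[Z_-]$ is an injective $\Q[t]$-linear map $L_+\to L$ of degree $-d_+$. Let $\gamma\in A_*(F)$ be homogeneous. By Step 1, $\gamma=\beta\cdot[F]$ for some homogeneous $\beta\in R$. The constant term of \eqref{operators} gives $\gamma=c\cap[F]$, with $c=c_0(\beta)\in A^*(F)$. Then
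$$\bigl(p_+^*c\cap[Z_+]\bigr)\cdot[Z_-]=c\cap m[F]=m\gamma.$$
So our map is bijective, and $L_+$ is generated by classes supported on $Z_+$. The latter means that $A^T_*(X_+\setminus Z_+)=0$, whence $X_+=Z_+$. Thus $X_+$ is an algebraic rational cell over $F$, of dimension $f+d_+$. The case of $X_-$ is symmetric.
\end{proof}

\section{Circuits and equivariant Chow groups}

Proposition \ref{free} shows that a block in an Alexander variety has a free equivariant Chow group. It does not give the degrees of the generators, and by Theorem \ref{smooth.ex} the cell closures cannot be used to find them. We find them by a count of weights, in the spirit of \cite{bb74}. An Alexander variety need not be rationally smooth, so the count is made on a direct summand of the homology of the smooth cover.

The first lemma uses the spreading-out method of Bloch and Srinivas \cite{bs}.

\begin{lem}\label{kunneth}
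Let $Y$ be a locally closed union of cells in an Alexander $\G$-variety $X$, with $Y^{\G}$ finite. For every variety $W$, the exterior product $A_*(W)\otimes A_*(Y)\to A_*(W\times Y)$ is surjective.
\end{lem}

\begin{proof}
By noetherian induction, it suffices to show that a given class has the form $[W]\times\gamma$ after $W$ is replaced by a non-empty open subset. So assume that $W$ is smooth and irreducible. Give it the trivial action, and lift the class to $\alpha\in A^{\G}_*(W\times Y)$.

For large $N$, the class $t^N\alpha$ comes from $W\times Y^{\G}$. After shrinking $W$ we therefore have $t^N\alpha=[W]\times\delta$, with $\delta\in A^{\G}_*(Y)$. Let $\gamma$ be the Gysin restriction of $\alpha$ to the fibre over a point of $W$. Then $t^N\gamma=\delta$, so $t^N$ kills $\alpha-[W]\times\gamma$. But $W\times Y$ is a union of cells of the Alexander variety $W\times X$. By Proposition \ref{free}, $\alpha=[W]\times\gamma$.
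\end{proof}

Let $H_*$ denote $\ell$-adic Borel--Moore homology, with $\ell\neq\operatorname{char}\k$. It has a cycle map $cl$ and a weight filtration, the latter obtained from a model over a finitely generated field \cite[\S6]{ja}. We omit Tate twists from the notation for $cl$.

\begin{lem}\label{pure}
Let $Y$ be a locally closed union of cells in an irreducible $\G$-variety $X$, with $Y^{\G}$ finite. For each cell $X'_j$ of $Y'$, let $\Gamma_j\subset F'_j\times Y'$ be the closure of the graph of $p_+:X'_j\to F'_j$. Then $H_i(Y')$ is pure of weight $-i$, and $H_*(Y')$ is spanned by the classes
$$\Gamma_{j*}h=\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*h\cap cl[\Gamma_j]\bigr),\qquad h\in H^*(F'_j).$$
\end{lem}

\begin{proof}
Each $F'_j$ is closed in a fibre of $\pi$, so it is smooth and projective. Hence $H_i(X'_j)$ is pure of weight $-i$, and consists of classes $p_+^*h\cap cl[X'_j]$. The class $\Gamma_{j*}h$ is defined on the $j$-th piece of the filtration of Lemma \ref{paving}, and it restricts to $p_+^*h\cap cl[X'_j]$. So the long exact sequences of the filtration break into short ones, and both claims follow by induction.
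\end{proof}

\begin{prop}\label{count}
Let $Y$ be a locally closed union of cells in an Alexander $T$-variety $X$, with $Y^T$ finite. Then $\dim A_k(Y)$ is the number of $k$-dimensional cells in $Y$.
\end{prop}

\begin{proof}
We may assume $T=\G$. Choose $\xi\in A_{\dim X}(X')$ with $\pi_*\xi=[X]$, and put
$$\theta=\xi\cdot[X']\in A_{\dim X'}(X'\times_XX').$$
For any scheme $Z$ over $X$, this correspondence acts on $A_*(Z')$ and on $H_*(Z')$ by the usual formula
$$\theta_*a=q_*\Delta^!(\theta\times a).$$
Here $\Delta$ is the diagonal of the smooth variety $X'$, applied to the second factor of $X'\times_XX'$ and to $Z'\to X'$. The map $q:X'\times_XZ'\to X'\times_XZ=Z'$ is induced by $\pi:Z'\to Z$. Multiplication by $\xi$ commutes with exterior products, Gysin maps and push-forward, so on Chow groups
\begin{equation}\label{projector}
\theta_*a=q_*(\xi\cdot a)=\xi\cdot\pi_*a.
\end{equation}

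On homology, $\theta_*$ preserves degrees and weights. It commutes with $cl$, with proper push-forward in $Z$, with cap product by classes on $Z$, and with the long exact sequence of a closed subscheme of $Z$. Hence the polynomial
$$P(Z)=\sum_{i,w}(-1)^i\operatorname{tr}\bigl(\theta_*\mid\mathrm{gr}^W_{-w}H_i(Z')\bigr)\,u^w$$
is additive for a closed subset and its complement. It is then additive for every finite partition into locally closed subsets: remove a non-empty open set contained in one part, and use noetherian induction. Thus $P(Y)=\sum P(X_i)$, summed over the cells of $Y$.

Let $E_k\subset H_{2k}(Y')$ be the $\Q_\ell$-span of the classes $cl(\xi\cdot\gamma)$, for $\gamma\in A_k(Y)$. By \eqref{projector}, $\theta_*$ is the identity on $E_k$. By Lemma \ref{kunneth} we can write $\pi_*[\Gamma_j]=\sum_a\beta_a\times\gamma_a$ in $A_*(F'_j\times Y)$. Then \eqref{projector}, for $Z=F'_j\times Y$, gives $\theta_*[\Gamma_j]=\sum_a\beta_a\times(\xi\cdot\gamma_a)$. Consequently
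$$\theta_*(\Gamma_{j*}h)=\sum_a\langle h,cl(\beta_a)\rangle\,cl(\xi\cdot\gamma_a).$$
By Lemma \ref{pure}, $\theta_*$ is a projector of $H_*(Y')$ onto $\bigoplus E_k$, and
$$P(Y)=\sum_k(\dim E_k)\,u^{2k}.$$

Apply this formula to a single cell $X_i$. By Theorem \ref{cells}, $A_*(X_i)=\Q[X_i]$. The class $cl(\xi\cdot[X_i])$ is non-zero, since it pushes forward to $cl[X_i]$. So $P(X_i)=u^{2\dim X_i}$.

By additivity, the number of $k$-dimensional cells in $Y$ equals $\dim E_k$, which is at most $\dim A_k(Y)$. Summed over $k$, both sides give $|Y^T|$, by Proposition \ref{free}. So equality holds for every $k$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a $T$-variety that is covered by the cells $X_i=X_+(F_i)$ of a generic one-parameter subgroup. Put $d_i=\dim X_i-\dim F_i$. Suppose that each $i$ satisfies at least one of the following conditions:
\begin{enumerate}[(a)]
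\item $F_i$ is contained in the Alexander locus of $X$;
\item $X_i$ is an algebraic rational cell over $F_i$, and lies on no circuit.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item Every $X_i$ is an algebraic rational cell over $F_i$.
\item The $S$-module $A^T_*(X)$ is free, of rank $\dim A_*(X^T)$.
\item If $F_i$ is a point whenever $X_i$ lies on a circuit, there are graded isomorphisms
$$A^T_*(X)\simeq\bigoplus_iA_{*-d_i}(F_i)\otimes S,\qquad A_*(X)\simeq\bigoplus_iA_{*-d_i}(F_i).$$
\item Suppose that $X^T$ is finite. If no $k$-dimensional cell lies on a circuit, the closures of the $k$-dimensional cells form a basis of $A_k(X)$. If there are no circuits, the cell closures form a basis of $A^T_*(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
An invariant open set that contains $F_i$ contains $X_i$. So, under (a), $X_i$ is a cell of a connected component of the Alexander locus. Theorem \ref{cells} now gives (i). In particular, all cells are locally closed.

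Let $Y$ be a block. If it is a single cell, then $A^T_*(Y)$ is free by (i). Otherwise all its cells lie on circuits, and so satisfy (a). Being connected, $Y$ then lies in one component of the Alexander locus, and $A^T_*(Y)$ is free by Proposition \ref{free}. Lemma \ref{glue}, applied to the filtration by blocks, yields
$$A^T_*(X)\simeq\bigoplus_YA^T_*(Y).$$
This proves (ii). Together with (i) and Proposition \ref{count}, it proves (iii).

For (iv), Lemma \ref{glue} shows that $A_k(X)$ has a filtration with quotients $A_k(Y)$. By (i) and Proposition \ref{count}, such a quotient vanishes unless $Y$ is a single cell of dimension $k$. In that case the image of $[\overline Y]$ is a basis of it. The last assertion follows, because homogeneous lifts of a basis of $A_*(X)$ form a basis of the free module $A^T_*(X)$.
\end{proof}

\begin{cor}\label{complete}
Let $X$ be a complete Alexander $T$-variety of dimension $n$, with $X^T$ finite, and let $\lambda$ be any generic one-parameter subgroup. Then $A^T_*(X)$ is free, and $\dim A_k(X)$ is the number of $k$-dimensional cells. The closures of these cells form a basis of $A_k(X)$ for $k=0,n-1,n$. If $X$ is normal and projective, then it is $\Q$-filtrable with respect to $\lambda$, and they form a basis for all $k$.
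\end{cor}

\begin{proof}
The first assertion is contained in Theorem \ref{main}. There is exactly one $n$-dimensional cell $X_1$, and it is open. The same is true for $\lambda^{-1}$, so by Theorem \ref{cells} there is exactly one cell of dimension $0$. This settles $k=0$ and $k=n$.

Since $A_{n-1}(X_1)=0$, the group $A_{n-1}(X)$ is spanned by the divisors in $X\setminus X_1$. These are the closures of the $(n-1)$-dimensional cells, and their number is $\dim A_{n-1}(X)$.

Finally, a normal projective $T$-variety has an ample linearized line bundle, so its decomposition is filtrable \cite[Theorem 2.2]{go}.
\end{proof}

\begin{rem}
When a circuit contains fixed components of positive dimension, we obtain freeness and the total rank. We do not know whether the graded formula (iii) always holds in that case.
\end{rem}

\section{Counterexamples from toric geometry}

We now show that circuits must be restricted both in conclusion (iv) and in hypothesis (b) of Theorem \ref{main}. The first non-filtrable decomposition, due to Jurkiewicz \cite{ju}, was also toric. Our fan is built from a pinwheel, a familiar source of non-regular subdivisions. We use the notation of \cite{fu2}.

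In $\Z^3$, with coordinates $(x,y,z)$ and indices taken modulo $4$, put
\begin{gather*}
r_1=(1,0,0),\quad r_2=(0,1,0),\quad r_3=-r_1,\quad r_4=-r_2,\\
a_1=(2,0,1),\quad a_2=(1,2,1),\quad a_3=(-1,1,1),\quad a_4=(0,-1,1),\\
\sigma_i=\langle a_i,r_i,r_{i+1}\rangle,\qquad\tau_i=\langle a_i,a_{i+1},r_{i+1}\rangle.
\end{gather*}
The automorphism $\rho(x,y,z)=(z-y,x,z)$ raises all indices by one. The cones $\sigma_i$ are unimodular. So are the $\tau_i$, because $a_{i+1}+r_i=a_i+2r_{i+1}$.

In the plane $z=1$, the $\sigma_i$ cut out four quadrants and the $\tau_i$ cut out four half-strips. For instance, $\sigma_1$ gives $\{x\geq2,\ y\geq0\}$ and $\tau_1$ gives $\{1\le x\le2,\ 2x+y\geq4\}$. Together with the square $Q$ with vertices $a_i$, these regions tile the plane face to face. The square has area $5$, and its only boundary lattice points are its vertices. Cut it into ten unimodular triangles.

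The cones over these triangles, with the $\sigma_i$ and $\tau_i$, subdivide the half-space $z\geq0$. Adding their negatives gives a complete unimodular fan with $20$ rays and $36$ maximal cones. Let $X$ be its toric variety, with torus $T$. Then $\dim A_1(X)=\dim A_2(X)=17$.

Choose a generic $\lambda=(x,y,z)$ with $0<x<z$ and $0<y<z$. We have
\begin{align}
\lambda&=z\,a_1+(x-2z)\,r_1+y\,r_2,\label{w1}\\
\lambda&=(x-z)\,a_1+(2z-x)\,a_2+(2x+y-4z)\,r_2.\label{w2}
\end{align}
The coefficients are the weights of $\lambda$ on the coordinates of the affine charts of $\sigma_1$ and $\tau_1$. Their signs are $(+,-,+)$ and $(-,+,-)$. Since $\rho$ preserves the region $0<x,y<z$, the signs are the same for all $\sigma_i$ and $\tau_i$.

\begin{thm}\label{smooth.ex}
On the smooth complete toric threefold $X$, the closures of the one-dimensional cells do not span $A_1(X)$, either for $\lambda$ or for $\lambda^{-1}$. For every $n\geq3$ there is a smooth complete toric $n$-fold, with a generic one-parameter subgroup, whose cell closures fail to span $A_k$ for each $k$ with $1\le k\le n-2$.
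\end{thm}

\begin{proof}
The coordinate $z$ defines a toric morphism $\phi:X\to\P^1$. The invariant curves not contracted by $\phi$ are those whose cone lies in the plane $z=0$, namely the four curves $C_i=V(\langle r_i,r_{i+1}\rangle)$.

In the chart of $\sigma_i$, the curve $C_i$ is the axis of the coordinate dual to $a_i$. By \eqref{w1}, this axis lies in the cell of $\sigma_i$, and that cell has dimension two. So no $C_i$ is the closure of a cell. It follows that $\phi^*\mathcal O(1)$ has degree zero on the closure of every one-dimensional cell. As it has positive degree on $C_1$, these closures do not span $A_1(X)$. The fan is invariant under $-1$, so the same holds for $\lambda^{-1}$.

For the last assertion take $X\times\P^{n-3}$. Its cells are products of cells, and its Chow group is $A_*(X)\otimes A_*(\P^{n-3})$. The class $[C_1]\times[\P^{k-1}]$ is not in the span of the cell closures.
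\end{proof}

Thus the list $k=0,n-1,n$ in Corollary \ref{complete} is optimal in every dimension.

Next, let $D\subset X$ be the union of the eight invariant curves with cones $\langle a_i,r_i\rangle$ and $\langle a_i,r_{i+1}\rangle$. It is an octagon whose vertices are the fixed points of the $\sigma_i$ and $\tau_i$. Let $\widetilde X$ be the blow-up of $X$ along $D$.

\begin{thm}\label{nodal.ex}
The variety $\widetilde X$ is a normal complete toric threefold whose only singularities are eight ordinary double points. The subgroup $\lambda$ is generic for it, and all the cells of $\lambda$ and of $\lambda^{-1}$ are affine spaces. The module $A^T_*(\widetilde X)$ is not free.
\end{thm}

\begin{proof}
In the chart of $\sigma_i$ or $\tau_i$, the ideal of $D$ is $(u,vw)$. Here $u$ is the coordinate dual to $a_i$ in the first case and to $r_{i+1}$ in the second, and $v,w$ are the other two coordinates. The blow-up of this chart is covered by an affine space with coordinates $u/vw,\,v,\,w$, and by the quadric cone
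$$uu'=vw,\qquad u'=vw/u.$$
The other maximal charts of $X$ do not meet $D$. This gives the first assertion.

By \eqref{w1} and \eqref{w2}, the weights of $v$ and $w$ have opposite signs. For $\sigma_1$, the weights of $u$ and $u'$ are $z>0$ and $x+y-3z<0$. For $\tau_1$ they are $2x+y-4z<0$ and $5z-2x-y>0$. The other indices follow by applying $\rho$. So $\lambda$ is generic. At each node, the cell of $\lambda^{\pm1}$ is defined by the vanishing of one of $u,u'$ and one of $v,w$, and is therefore a plane. The other fixed points are smooth, so their cells are affine spaces too.

The variety $\widetilde X$ has $36+8=44$ fixed points. Its fan has $28$ rays, so $\dim A_2(\widetilde X)=25$. The push-forward $A_1(\widetilde X)\to A_1(X)$ is surjective. It kills the class of an exceptional fibre, and this class is non-zero because the exceptional Cartier divisor has degree $-1$ on it. So $\dim A_1(\widetilde X)\geq18$, and
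$$\dim A_*(\widetilde X)\geq1+18+25+1=45>44=|\widetilde X^T|.$$
Hence $A^T_*(\widetilde X)$ is not free.
\end{proof}

\section{Connections with topology: rational smoothness}

Here $\k=\C$, and $H_*$ is rational Borel--Moore homology. The topological counterpart of the Alexander condition is rational smoothness. For spherical varieties it serves equally well, because results of Totaro \cite{to} and Virk \cite{vir} lead back from homology to Chow groups. The purity argument below follows \cite{kir,bra}.

\begin{thm}\label{spherical}
Let $X$ be a spherical variety under a connected reductive group $G$ with maximal torus $T$. Then Theorem \ref{main} holds for $X$ with the Alexander locus replaced by the rationally smooth locus. In particular, a rationally smooth projective spherical variety is $\Q$-filtrable with respect to every generic one-parameter subgroup.
\end{thm}

\begin{proof}
Let $U$ be the largest rationally smooth open subset of $X$, and let $n=\dim X$. Let $Y\subset U$ be a locally closed union of cells. By the proof of Theorem \ref{main}, it suffices to show that the cells in $U$ are algebraic rational cells, and that $Y$ satisfies the conclusions of Propositions \ref{free} and \ref{count}.

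Take $\pi:U'\to U$ as in Lemma \ref{cover}, and $\xi\in A_n(U')$ with $\pi_*\xi=[U]$. Let $\omega$ denote the dualizing complex. The composite
$$\Q_U[2n]\to R\pi_*\Q_{U'}[2n]\xrightarrow{\ cl(\xi)\ }R\pi_*\omega_{U'}\to\omega_U$$
is the fundamental class of $U$. It is an isomorphism, since $U$ is rationally smooth. So $\Q_U\to R\pi_*\Q_{U'}$ splits, and by proper base change $H_*(Y')\to H_*(Y)$ is surjective. By Lemma \ref{pure}, whose proof applies unchanged, $H_i(Y)$ is pure of weight $-i$.

The cells are stable under a Borel subgroup of $G$ \cite[proof of Theorem 6.3]{go}, and this subgroup has finitely many orbits in $Y$. If a linear algebraic group has finitely many orbits in a variety with pure homology, the cycle map is bijective \cite[Theorem 1]{vir}. Thus $A_*(Y)\simeq H_*(Y)$, and $\dim A_*(Y)$ equals the Euler characteristic $|Y^T|$.

By \cite[Lemma 2.5]{go}, $A^T_*(Y)$ is free. For a single cell $X_i$ we get $A_*(X_i)=\Q$, so $X_i$ is an algebraic rational cell, with virtual Poincar\'e polynomial $u^{2\dim X_i}$. The additivity of this polynomial gives the conclusion of Proposition \ref{count}.
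\end{proof}

Over $\C$, this extends \cite[Theorem 5.9]{go} from group embeddings to all spherical varieties. Unlike \cite[Theorem 6.3]{go}, its last assertion requires no prior knowledge of the cells.

\begin{rem}
Let $V$ be a smooth projective variety with the Betti numbers of $\P^n$. An affine cone over $V$ is rationally smooth and consists of one cell. By \cite[Proposition 3.4]{go}, its equivariant Chow group is free if and only if $A_*(V)\simeq A_*(\P^n)$. So Theorem \ref{spherical} for arbitrary $T$-varieties would imply the generalized Bloch conjecture for all such $V$. A proof of Bloch's conjecture for surfaces has been announced \cite{oai}. To our knowledge the higher-dimensional case is open.
\end{rem}

\end{document}
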